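\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

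\title{Flips and liftings to the Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\noindent Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be its ring of Witt vectors and put $W_m:=W/p^mW$. Given a Noetherian local ring $A$ with residue field $k$, a \emph{lifting} of a $k$-variety $X$ over $A$ is a flat $A$-scheme $X_A$ together with an identification of its special fiber with $X$.
\smallskip

\noindent Our subject is the behavior of liftability under the minimal model program. The main result is that a single flip can destroy it, however large $p$ is.

\begin{thm}\label{MT}
For every $p$ there exist a projective $\Q$-factorial klt threefold $X$ over $k$ and a flipping contraction $X\to Z$ of relative Picard number one, with flip $X^+\to Z$, such that the following hold.
\begin{enumerate}
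\item[\rm (a)] The threefold $X$ has a projective lifting over $W$.
\item[\rm (b)] If $X^+$ has a lifting over a Noetherian local ring $A$ with residue field $k$, then $pA=0$.
\end{enumerate}
In particular, $X^+$ does not lift over $W_2$.
\end{thm}

\noindent Here the flip is taken with respect to the canonical divisor, with no boundary. Thus both morphisms are small, and $-K_X$ and $K_{X^+}$ are ample over $Z$.
\medskip

\noindent The construction depends on an integer $N\geq 2$, and it gives a flip when $N\geq 3$. For $N=2$ the singularities are milder and we obtain a flop.

\begin{thm}\label{flop}
For every $p$ there exists a flop $X\to Z\leftarrow X^+$ of projective threefolds over $k$, with canonical singularities and Cartier canonical divisors, for which {\rm (a)} and {\rm (b)} hold. Moreover, $X$ is $\Q$-factorial and $X\to Z$ has relative Picard number one.
\end{thm}

\noindent These statements should be compared with the following result of Hacon and Witaszek, which takes care of divisorial contractions.

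\begin{thm}\label{HW}\cite[Corollary 5.1]{HW19}
There is a constant $p_0$ with the following property. If $p>p_0$ and $X\to Y$ is a proper birational morphism of klt threefolds over $k$, then every lifting of $X$ over $W_m$ extends to a lifting of the morphism.
\end{thm}

\noindent In the same article they raise the corresponding problem for flips, which we formulate as follows.

\begin{quest}\label{Q}\cite[Question 5.2]{HW19}
Let $X$ be a klt threefold over $k$, with $p\gg0$, and let $X\dashrightarrow X^+$ be a flip. If $X$ lifts over $W_m$, does $X^+$ lift over $W_m$?
\end{quest}

\begin{cor}\label{answer}
Question \ref{Q} has a negative answer for every $p$ and every $m\geq 2$. The same is true of its analogue in any dimension $n\geq 3$.
\end{cor}

\noindent It is well known that liftability is not a birational invariant. Liedtke--Satriano \cite{LS14} and Achinger--Zdanowicz \cite{AZ17} produce non-liftable varieties by blowing up non-liftable subvarieties or configurations, in the spirit of Vakil's work \cite{Vak06}. We use their device as well. A blow-up, however, goes in the direction opposite to the minimal model program.

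In the direction of the program, Hacon and Witaszek prove in \cite{HW23} that liftability is a birational invariant of terminal Calabi--Yau threefolds. Over $\mathbb C$, Koll\'ar \cite[Theorem 2]{Kol21} shows that the steps of the program extend to deformations, over a reduced base, of a projective variety with canonical singularities. He also notes that the hypothesis on the singularities is needed. That remark concerns one given deformation, whereas for Question \ref{Q} all the liftings of $X^+$ have to be excluded.
\medskip

\noindent Let us describe the proof of Theorem \ref{MT}. Its arithmetic content is the next statement about surfaces.

\begin{proposition}\label{surf}
Let $N\geq 2$. There is a smooth projective $W$-scheme $T_W$ whose special fiber $T$ is a rational surface containing smooth rational curves $\Gamma, B, L_1,\dots,L_l$ with the following properties.
\begin{enumerate}
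\item[\rm (i)] We have $\Gamma^2=-N$, and $B$ meets $\Gamma$ transversally in $N$ points. The $L_i$ are pairwise disjoint and $L_i\cdot\Gamma>0$.
\item[\rm (ii)] The curves $\Gamma$ and $L_i$, and the sum $B+\Gamma$, lift to relative effective Cartier divisors on $T_W$.
\item[\rm (iii)] If $T$ lifts over an Artinian ring $A$ together with $B$ and all the $L_i$, then $pA=0$.
\end{enumerate}
\end{proposition}

\noindent Let $S$ be the surface obtained by contracting $\Gamma$. The image $\ol B$ of $B$ is a Cartier divisor, and by (ii) it lifts. We obtain $X$ by blowing up liftable centers in $S\times\PP^1$. It contains a copy of $T$, as well as a ruled surface over $\ol B$, whose $N$ branches cross along a rational curve $C$. Flipping $C$ separates these branches. The ruled surface then becomes a $\PP^1$-bundle over $B$ whose normal bundle has no cohomology. Hence it follows any lifting of $X^+$, and this produces the lifting of $B$ to which (iii) applies.
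\medskip

\noindent The last section gives a positive answer modulo $p^2$ when the lifting comes from a log resolution. It holds in every dimension and characteristic. We write $a(E,\cdot)$ for discrepancies. A lifting of a simple normal crossing (snc) pair $(X,D)$ means a lifting of $X$ together with each component of $D$.

\begin{thm}\label{pos}
Let $(X,D)$ be a proper snc pair over $k$ which lifts over $W_2$. Let $X'$ be a klt variety satisfying Serre's condition $S_3$, and let $X\dashrightarrow X'$ be a birational map whose inverse contracts no divisor. Assume that there is a $\Q$-divisor $\Delta$ supported on $D$, with all coefficients $<1$, such that
\begin{equation}\label{discr}
a(E,X,\Delta)\leq a(E,X')
\end{equation}
for every divisor $E$ over $X'$ whose center has codimension two. Then $X'$ lifts over $W_2$.
\end{thm}

\begin{cor}\label{mmp}
Let $p>5$ and let $X$ be a projective klt threefold over $k$. Assume that some log resolution of $X$ lifts over $W_2$ together with its reduced exceptional divisor. Then every variety obtained from $X$ by $K$-negative divisorial contractions, flips and flops lifts over $W_2$.
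\end{cor}

\noindent To prove Theorem \ref{pos} we contract the vector fields of the obstruction cocycle with a volume form, pull back to a resolution, and apply a vanishing theorem. Cao and P\u aun use this technique in \cite{CP20} to extend pluricanonical forms to infinitesimal neighborhoods. Here it is needed only at points of codimension two, where resolutions and vanishing are available in positive characteristic.

\begin{remark}
The threefolds of Theorem \ref{MT} are not canonical, and those of Theorem \ref{flop} are not terminal. We do not decide the variant of Question \ref{Q} in which $X$ is assumed terminal, nor whether Corollary \ref{mmp} holds over $W_m$ for $m\geq3$.
\end{remark}

\noindent The sections are listed below.
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Liftings over Artinian rings}

\noindent Throughout this section $A$ is an Artinian local ring with residue field $k$. Varieties are not assumed to be proper.

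\subsection{Divisors and blow-ups}
The two lemmas below are standard, see for instance \cite{CvS09, LS14}. We recall the arguments.

\begin{lemma}\label{div}
Let $V_A$ be a lifting of a variety $V$, and let $D\subset V$ be an effective Cartier divisor with $H^1(D,\cO_D(D))=0$.
\begin{enumerate}
\item[\rm (1)] The divisor $D$ lifts to a relative effective Cartier divisor $D_A\subset V_A$.
\item[\rm (2)] Let $L\subset D$ be a closed subscheme with $H^0(L,\cO_L(D))=0$. Then every $A$-flat closed subscheme $L_A\subset V_A$ lifting $L$ is contained in $D_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along an extension of Artinian rings with kernel of length one, the local liftings of the divisor form a torsor under $\cO_D(D)$. This gives (1), by induction on the length of $A$.

For (2), the sheaf $\cO_{L_A}(D_A)$ is an iterated extension of copies of $\cO_L(D)$. It therefore has no non-zero section, and so the equation of $D_A$ vanishes on $L_A$.
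\end{proof}

\begin{lemma}\label{down}
Let $\pi:V'\to V$ be a proper morphism with $\pi_*\cO_{V'}=\cO_V$ and $R^1\pi_*\cO_{V'}=0$, and let $V'_A$ be a lifting of $V'$.
\begin{enumerate}
\item[\rm (1)] There are a lifting $V_A$ of $V$ and a morphism $\pi_A:V'_A\to V_A$ lifting $\pi$.
\item[\rm (2)] Suppose that $V$ is smooth and that $\pi$ is the blow-up of a smooth center $L$ of codimension two, with exceptional divisor $E$. Then there are liftings $E_A\subset V'_A$ and $L_A\subset V_A$ such that $\pi_A$ maps $E_A$ into $L_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the length, $R^1\pi_*(\cO_{V'_A}\otimes_AM)=0$ for every finite $A$-module $M$. Hence the functor $M\mapsto\pi_*(\cO_{V'_A}\otimes_AM)$ is exact, and it is the tensor product with $\pi_*\cO_{V'_A}$. This sheaf is thus flat over $A$ with reduction $\cO_V$, and it defines $V_A$.

In (2), the bundle $\cO_E(E)$ has degree $-1$ on the fibers of the $\PP^1$-bundle $E\to L$, so its cohomology vanishes. Lemma \ref{div} gives $E_A$, and (1) applied to $E\to L$ gives $L_A$. The map $\pi_*\cO_{V'_A}\to\pi_*\cO_{E_A}$ reduces to the surjection $\cO_V\to\cO_L$. So it is surjective, and $L_A$ is a closed subscheme of $V_A$.
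\end{proof}

\subsection{A configuration of lines}

\begin{construction}\label{conf}
We use coordinates $[x:y:z]$ on $\PP^2_W$ and write $(x,y)$ for $[x:y:1]$. Let $\cP$ be the set consisting of the $W$-points
\[
q_1:=[1:0:0],\qquad q_2:=(0,0),\qquad q_3:=(p-1,p),\qquad [0:1:0],\qquad [1:1:0]
\]
and of the points $(i,j)$ with $0\leq i\leq p-1$ and $1\leq j\leq p-1$. Let $\cL$ be the set consisting of the line at infinity and of the lines
\[
x=i\quad(0\leq i\leq p-1),\qquad y=j\quad(1\leq j\leq p-1),\qquad y=x,\qquad y=x+1.
\]
Finally, let $\ell\subset\PP^2_k$ be the line $y=0$.
\end{construction}

\noindent These points are distinct modulo $p$, and so are these lines. We will use three properties of the configuration.
\begin{enumerate}
\item[(C1)] A point of $\cP$ lies on a line of $\cL$ if and only if it does so modulo $p$.
\item[(C2)] Any two lines of $\cL$ meet at a point of $\cP$.
\item[(C3)] The points of $\cP$ whose reduction lies on $\ell$ are $q_1,q_2,q_3$.
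\end{enumerate}
All three are seen by inspection. For the last two lines in (C1), note that $2-p\leq y-x\leq p-1$ at every affine point of $\cP$.

\begin{lemma}\label{staudt}
Consider over $k$ the points of $\cP$, the lines of $\cL$ and the line $\ell$. If they lift to points and lines of $\PP^2_A$ in such a way that all their incidences are preserved, then $pA=0$.
\end{lemma}

\begin{proof}
We change coordinates by a matrix which is the identity over $k$, so that the liftings of $[1:0:0]$, $[0:1:0]$ and $[0:0:1]$ are the coordinate points. The lifted line at infinity is then $z=0$. After rescaling $y$, the lifting of $[1:1:0]$ is $[1:1:0]$. The other lifted lines now have equations
\[
x=x_i,\qquad y=y_j,\qquad y=x,\qquad y=x+\lambda,
\]
with $i,j\in\Z/p\Z$. Here $y=y_0$ is the lifting of $\ell$, and $\lambda$ is a unit.

The point $(i,i)$ gives $x_i=y_i$, and the point $(i,i+1)$ gives $y_{i+1}=x_i+\lambda$. Both relations hold for all $i\in\Z/p\Z$, thanks to the incidences of $\ell$ with $q_2$ and $q_3$. Summing over $i$ we get $p\lambda=0$.
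\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Proposition \ref{surf}, Theorem \ref{MT} and Theorem \ref{flop}}

\noindent We fix $N\geq2$. The surfaces $T$ and $S$ are constructed in \ref{s:T} and \ref{s:S}. In \ref{s:Y} and \ref{s:flip} we construct a threefold $Y$ and its flip (or flop) $Y^+$. The varieties $X$ and $X^+$ are then obtained by blowing up the curves $L_i$.

\subsection{The surface}\label{s:T}

\begin{proof}[Proof of Proposition \ref{surf}]
Choose a $W$-point $o$ of $\PP^2_W$ whose reduction lies neither on $\ell$ nor on a line of $\cL$. Let $\mathbb F_W$ be its blow-up, with special fiber $\mathbb F$. We write $h$ for the class of a line and $e$ for the exceptional curve. The class
\[
\xi:=Nh-(N-1)e
\]
is very ample on $\mathbb F$ and has degree one on the rulings. Moreover $\xi^2=2N-1$ and $\xi\cdot h=N$. The line bundles $h$, $\xi$ and $\xi+h$ have no higher cohomology on $\mathbb F$, so their sections lift to $\mathbb F_W$.

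Let $\Gamma_0\in|\xi|$ be a general member. It is a smooth rational curve which avoids $\cP$ and meets $\ell$ transversally in $N$ points. Let $\gamma\in H^0(\mathbb F_W,\xi)$ be a lifting of its equation.
\smallskip

\noindent We claim that there is a section $g\in H^0(\mathbb F_W,\xi+h)$ such that
\begin{equation}\label{values}
g(q_1)=g(q_2)=0,\qquad g(q_3)=-(z\gamma)(q_3),
\end{equation}
and whose reduction cuts out on $\Gamma_0$ exactly $(\xi+h)\cdot\xi=3N-1$ distinct points, none of them on $e$, on $\ell$ or on a line of $\cL$.

We first work over $k$. Both $h$ and $\xi$ separate any two of the $q_i$. Taking products, we see that the evaluation of $H^0(\mathbb F,\xi+h)$ at $q_1,q_2,q_3$ is surjective. Let $\Lambda$ be the subspace of sections vanishing at $q_1$ and $q_2$. The restriction $\Lambda\to H^0(\Gamma_0,\xi+h)$ is surjective. Indeed, $H^1(\mathbb F,h)=0$, and the values at $q_1,q_2$ can be corrected by adding the product of $\gamma$ with a linear form. Hence a general element of $\Lambda$ has the required zeros on $\Gamma_0$ and does not vanish at $q_3$. A multiple of it satisfies \eqref{values} modulo $p$. By Nakayama's lemma the evaluation at the three points is also surjective over $W$, so this section has a lifting which satisfies \eqref{values}. The claim follows.
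\smallskip

\noindent By Hensel's lemma, $(\gamma=g=0)$ is a disjoint union of $3N-1$ sections over $W$. Let $T_W$ be the blow-up of $\mathbb F_W$ along these sections and along the points of $\cP$. In its special fiber, let $\Gamma$, $B$ and the $L_i$ be the strict transforms of $\Gamma_0$, of $\ell$ and of the lines of $\cL$. Then
\[
\Gamma^2=(2N-1)-(3N-1)=-N,\qquad L_i\cdot\Gamma=B\cdot\Gamma=N,
\]
the last intersection being transversal. The $L_i$ are disjoint by (C2). This proves (i).
\smallskip

\noindent The strict transforms of $(\gamma=0)$ and of the lines of $\cL$ are liftings of $\Gamma$ and of the $L_i$; for the lines this uses (C1). Consider next
\[
G:=y\gamma+pg\in H^0(\mathbb F_W,\xi+h).
\]
This section vanishes along $(\gamma=g=0)$. By \eqref{values} it also vanishes along $q_1,q_2,q_3$, because $y=pz$ at $q_3$. Subtracting the corresponding $3N+2$ exceptional divisors from the pull-back of $(G=0)$, we get an effective divisor on $T_W$. Since $G$ reduces to $y\gamma$, property (C3) shows that its special fiber is $B+\Gamma$. This proves (ii).
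\smallskip

\noindent Finally, let $T_A$, $B_A$ and $L_{i,A}$ be liftings as in (iii). The surface $T$ is a blow-up of $\PP^2_k$ at distinct points, and the only lifting of $\PP^2_k$ is $\PP^2_A$. Lemma \ref{down} therefore gives a morphism $T_A\to\PP^2_A$. For each $q\in\cP$ it also gives a lifting $E_{q,A}$ of the exceptional curve $E_q$, which is mapped to an $A$-point $q_A$.

Let $J$ be one of the curves $B,L_i$. The morphism $J_A\to\PP^2_A$ is a closed immersion, because its reduction is one. Its image is a flat lifting of a line, hence a line. If the image of $J$ contains the reduction of $q$, then $J$ meets $E_q$ transversally in one point. In that case $J_A\cap E_{q,A}$ is an $A$-point, and so $q_A$ lies on the image of $J_A$. All the incidences are thus preserved, and Lemma \ref{staudt} gives $pA=0$.
\end{proof}

\subsection{Contraction of $\Gamma$}\label{s:S}
Let $\Gamma_W\subset T_W$ be the lifting of $\Gamma$. Choose a very ample divisor $H_W$ on $T_W$ whose restriction $H$ satisfies $H^1(T,nH)=0$ for all $n\geq1$, and $H\cdot\Gamma=Nd$ with $d\in\Z$. For $0\leq j\leq nd$ the degree of $nH+j\Gamma$ on $\Gamma$ is non-negative, so $H^1(T,nH+j\Gamma)=0$ by induction on $j$. It follows that $H+d\Gamma$ is base point free, and that all the sections of its positive multiples lift. We obtain a morphism of flat projective $W$-schemes
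\[
\sigma_W:T_W\longrightarrow S_W:=\Proj\bigoplus_{n\geq0}H^0\big(T_W,n(H_W+d\Gamma_W)\big).
\]
Its special fiber $\sigma:T\to S$ is the contraction of $\Gamma$ to a point $s$ of a normal surface.

Let $\fm$ be the ideal of $s$. The singularity is rational with fundamental cycle $\Gamma$, and we recall the following facts from \cite{Art66, Lip69}. For all $j\geq0$ we have
\begin{equation}\label{artin}
\sigma_*\cO_T(-j\Gamma)=\fm^j,\qquad R^1\sigma_*\cO_T(-j\Gamma)=0.
\end{equation}
The map $\sigma$ is the blow-up of $\fm$, with $\fm\cO_T=\cO_T(-\Gamma)$. The tangent cone at $s$ is the cone over the rational normal curve of degree $N$. A line bundle on $T$ of degree zero on $\Gamma$ is a pull-back from $S$.

In particular $S$ is $\Q$-factorial, the integral curve $\ol B:=\sigma(B)$ is a Cartier divisor, and
\begin{equation}\label{pull}
\sigma^*\ol B=B+\Gamma,\qquad \sigma^*K_S=K_T+\Big(1-\frac2N\Big)\Gamma.
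\end{equation}
If $N=2$, then $K_S$ is Cartier.

\begin{lemma}\label{liftS}
Put $\fn:=\sigma_{W*}\cO_{T_W}(-\Gamma_W)$. Then $\cO_{S_W}/\fn^j$ is a flat lifting of $\cO_S/\fm^j$ for every $j$, and $T_W$ is the blow-up of $\fn$. Moreover, $\ol B$ lifts to a relative effective Cartier divisor $\ol B_W\subset S_W$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a line bundle on $T_W$ with $R^1\sigma_*(\mathcal F|_T)=0$. Multiplication by $p$ is surjective on the coherent sheaf $R^1\sigma_{W*}\mathcal F$, which is therefore zero. Thus $\sigma_{W*}\mathcal F$ is a flat lifting of $\sigma_*(\mathcal F|_T)$.

We apply this first to $\mathcal F=\cO(-j\Gamma_W)$. By \eqref{artin}, the ideal $\fn_j:=\sigma_{W*}\mathcal F$ satisfies $\fn_j/p\fn_j=\fm^j\subset\cO_S$. Hence $\cO_{S_W}/\fn_j$ is flat, and $\fn^j=\fn_j$ by Nakayama's lemma. As $-\Gamma_W$ is $\sigma_W$-ample, $T_W$ is the blow-up of $\fn$.

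Next we take for $\mathcal F$ the line bundle of the lifting of $B+\Gamma$. Its direct image is a flat lifting of $\cO_S(\ol B)$, hence invertible, and its canonical section defines $\ol B_W$.
\end{proof}

\subsection{A liftable threefold}\label{s:Y}

\begin{construction}
Let $r$ be the affine coordinate on $\PP^1$, and let $Y$ be the blow-up of $S\times\PP^1$ along the disjoint centers
\[
\ol B\times\{0\}\qquad\text{and}\qquad\{(s,\infty)\}.
\]
We denote by $D_0$ and $D_1$ the exceptional Cartier divisors. The first is a $\PP^1$-bundle over $\ol B$, and the second is the projective cone over the rational normal curve of degree $N$. Both are integral. Let $\Sigma$ be the strict transform of $S\times\{\infty\}$, and let $C$ be that of $\{s\}\times\PP^1$. Note that $\Sigma$ is the blow-up of $S$ at $s$, so $\Sigma\simeq T$.
\end{construction}

\noindent Let $S^\circ=\Spec R$ be an affine neighborhood of $s$ on which $\ol B$ has an equation $f$. By \eqref{pull} we have $f\in\fm\setminus\fm^2$. For $0\neq g\in\fm$ put $T_g:=\Spec R[\fm/g]$. These open sets cover $\sigma^{-1}(S^\circ)$, and on $T_g$ the curves $\Gamma$ and $B$ have equations $g$ and $f/g$. Over $S^\circ$ the threefold $Y$ is covered by the charts
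\begin{equation}\label{charts}
\begin{aligned}
Y_0&:=\Spec R[r/f], &\qquad Y_1&:=\Spec R[r,u]/(ru-f),\\
Y_2&:=\Spec R[r^{-1},\fm r], &\qquad Y_{3,g}&:=\Spec\cO(T_g)[(gr)^{-1}].
\end{aligned}
\end{equation}
In particular $Y$ is smooth along $\Sigma$. It is also smooth over $S\setminus\{s\}$. We set
\[
M:=\cO_{\PP^1}(2)-D_0-D_1,
\]
omitting pull-backs from the notation.

\begin{lemma}\label{sing}
The threefold $Y$ is normal, $\Q$-factorial and klt, and
\begin{equation}\label{KY}
K_Y\sim_\Q K_S-M-\Big(1-\frac2N\Big)D_1.
\end{equation}
If $N=2$, then $Y$ is canonical and \eqref{KY} is a linear equivalence of Cartier divisors.
\end{lemma}

\begin{proof}
The charts $Y_0$ and $Y_{3,g}$ are normal. The chart $Y_1$ is a hypersurface in a Cohen--Macaulay variety and is smooth outside a curve, so it is normal. On $Y_2$, the Cartier divisor $(r^{-1}=0)$ is the normal surface $\Spec\gr_\fm R$, and its complement is $S^\circ\times\mathbb G_m$. Hence $Y_2$ is normal and Cohen--Macaulay. The variety $S\times\PP^1$ is $\Q$-factorial and the two exceptional prime divisors are Cartier. Therefore $Y$ is $\Q$-factorial.

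Let $\wh Y$ be the blow-up of $T\times\PP^1$ along $(B+\Gamma)\times\{0\}$ and $\Gamma\times\{\infty\}$. These are the inverse images of the two centers, so we have a birational morphism $\mu:\wh Y\to Y$. Its exceptional divisors are the strict transform $G_1$ of $\Gamma\times\PP^1$ and the divisor $G_2$ over $\Gamma\times\{0\}$. Write $\wh D_i$ for the strict transform of $D_i$. Then
\[
\mu^*D_0=\wh D_0+G_2,\qquad \mu^*D_1=\wh D_1,\qquad K_{\wh Y}=K_{T\times\PP^1}+\wh D_0+G_2+\wh D_1,
\]
and the total transform of $\Gamma\times\PP^1$ is $G_1+G_2+\wh D_1$. Together with \eqref{pull} this gives
\begin{equation}\label{crepant}
\mu^*\Big(K_{S\times\PP^1}+D_0+\frac2ND_1\Big)=K_{\wh Y}+\Big(1-\frac2N\Big)(G_1+G_2).
\end{equation}
Pushing forward, we see that the left hand side is $\mu^*K_Y$, and \eqref{KY} follows.

The pair $(\wh Y,G_1+G_2)$ is snc except at $N$ points, one over each point of $B\cap\Gamma$. At these points it is \'etale locally the toric pair $\big((ru=bg),(g=0)\big)$, where $b,g$ are equations of $B,\Gamma$. Since $1-2/N<1$, formula \eqref{crepant} shows that $Y$ is klt. For $N=2$ the morphism $\mu$ is crepant and $\wh Y$ has only ordinary double points, so $Y$ is canonical.
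\end{proof}

\noindent We regard $L:=\bigsqcup L_i$ as a smooth curve in $\Sigma\subset Y$, and we define $X$ to be the blow-up of $Y$ along $L$. The center lies in the smooth locus, so $X$ has the same singularities as $Y$.

\begin{lemma}\label{liftX}
The threefold $X$ has a projective lifting over $W$.
\end{lemma}

\begin{proof}
On a flat $W$-scheme, the blow-up of an ideal $I$ is flat and commutes with reduction modulo $p$ as soon as all the quotients $\cO/I^n$ are flat. This holds for the ideal of $\ol B_W\times\{0\}$ in $S_W\times\PP^1$, which is a flat local complete intersection. It also holds for $I=(\fn,r^{-1})$, by Lemma \ref{liftS}, because
\[
\cO/I^n=\bigoplus_{0\leq j<n}\big(\cO_{S_W}/\fn^{n-j}\big)\,r^{-j}.
\]
Blowing up these two ideals, we get a projective lifting $Y_W$ of $Y$. The strict transform of $S_W\times\{\infty\}$ is $T_W$, and $Y_W$ is smooth over $W$ along it. It remains to blow up the liftings of the $L_i$ in $T_W$.
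\end{proof}

\subsection{The flip}\label{s:flip}
The bundles $\cO_{\PP^1}(1)-D_0$ and $\cO_{\PP^1}(1)-D_1$ are relatively generated over $S$. Over $S^\circ$, generators are given by $f,r$ and by $1,\fm r$ respectively. Their sum $M$ therefore defines a contraction
\[
\phi:Y\to\ol Y
\]
onto a normal variety which is projective over $S$.

The bundle $M$ is ample on the fibers of $Y\to S$ over $S\setminus\{s\}$. The fiber over $s$ is the union of $C$, of $D_1$ and of a ruling of $D_0$, and $M$ is ample on the last two. Since $D_0\cdot C=D_1\cdot C=1$, we have $M\cdot C=0$. Thus $\phi$ contracts exactly the curve $C$, and by \eqref{KY}
\begin{equation}\label{KC}
K_Y\cdot C=\frac2N-1.
\end{equation}

\noindent In order to describe the other small modification of $\ol Y$, we introduce a smooth threefold.

\begin{construction}\label{V}
Let $P\to T$ be the $\PP^1$-bundle whose fiber coordinate is $\rho:=gr$ on any open set where $g$ is an equation of $\Gamma$. We blow up the copy of $B$ in the section $(\rho=0)$, and we let $V$ be the complement of the strict transform of this section. If $b$ is a local equation of $B$, then $V$ is the union of the open set $(\rho\neq0)\subset P$ and of the charts
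\begin{equation}\label{Vchart}
(\rho v=b)\subset T\times\mathbb A^2_{\rho,v}.
\end{equation}
\end{construction}

\begin{lemma}\label{Yplus}
The $\cO_{\ol Y}$-algebra $\bigoplus_{n\geq0}\phi_*\cO_Y(-nD_1)$ is finitely generated. Its relative $\Proj$, denoted by $Y^+$, contains $V$ as an open subset.
\end{lemma}

\begin{proof}
We use the familiar presentation of a flip by a $\Z$-graded ring, cf.\ \cite{Tha96}. The open set $\Omega:=Y_1\cup Y_2$ contains $C$. It is the locus over $S^\circ$ where the section $r$ of $M$ does not vanish, so it is the inverse image of an affine open subset of $\ol Y$. Consider
\[
\mathsf R:=R[t_1,\fm t_1^{-1}][t_0,w]\big/\big(t_0w-ft_1^{-1}\big),\qquad \deg t_0=\deg t_1=1,\quad\deg w=-2.
\]
Then $\Spec\mathsf R$ is a hypersurface in $Y_2\times\mathbb A^2$, so it is Cohen--Macaulay of dimension four. Each of the open sets $(t_0\neq0)$ and $(w\neq0)$ is isomorphic to $Y_2\times\mathbb G_m$, and the complement of their union has dimension two. Hence $\mathsf R$ is a normal domain.

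Put $r=t_0/t_1$ and $u=wt_1^2$. The degree zero parts of $\mathsf R[t_1^{-1}]$ and $\mathsf R[t_0^{-1}]$ are then the coordinate rings of $Y_1$ and $Y_2$. Thus the complement of $(t_0=t_1=0)$ is a $\mathbb G_m$-torsor over $\Omega$, on which $D_1$ has equation $t_1$. The removed set is $\Spec\big(\gr_\fm R/(\bar f)\big)[w]$, where $\bar f\neq0$ is the class of $f$ in $\fm/\fm^2$. It has codimension two. By normality,
\[
H^0\big(\Omega,\cO(nD_1)\big)=\mathsf R_n\qquad\text{for all }n\in\Z.
\]
This proves finite generation. It also shows that $Y^+$ is the union of $Y\setminus C$ and of $\Omega^+:=\Proj\bigoplus_{n\geq0}\mathsf R_{-n}$.

For $0\neq g\in\fm$, the element $\tau:=gt_1^{-1}$ has degree $-1$, and $R[t_1,\fm t_1^{-1}][\tau^{-1}]=\cO(T_g)[\tau^{\pm1}]$. The chart $(\tau\neq0)$ of $\Omega^+$ is therefore
\[
\Spec\cO(T_g)[\rho,v]/(\rho v-f/g),\qquad \rho=t_0\tau=gr,\quad v=w\tau^{-2}.
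\]
This is the chart \eqref{Vchart} over $T_g$. The open set $(\rho\neq0)$ over $T_g$ is $Y_{3,g}\subset Y\setminus C$. The part of $V$ over $T\setminus\Gamma$ is also an open subset of $Y\setminus C$. Hence the birational map $V\dashrightarrow Y^+$ is a morphism and a local isomorphism. Since $V$ is separated, it is an open immersion.
\end{proof}

\noindent We now use \cite[Lemma 6.2]{KM98}. It says that if $D$ is a Weil divisor on a normal variety and $\bigoplus_{n\geq0}\cO(nD)$ is finitely generated, then its $\Proj$ is a normal small modification on which the transform of $D$ is $\Q$-Cartier and relatively ample. Thus $Y^+\to\ol Y$ is small, and the transform of $-D_1$ is ample over $\ol Y$.

The classes $K_S$ and $M$ come from $\ol Y$. So by \eqref{KY} and \eqref{KC}, the map $Y\dashrightarrow Y^+$ is a flip if $N\geq3$. If $N=2$, then $K_{\ol Y}$ is Cartier and the map is a flop. In this case $\ol Y$ and $Y^+$ are canonical, being crepant to $Y$.

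\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{MT} and Theorem \ref{flop}]
The surface $\Sigma$ is disjoint from $C$, so we can view $L$ as a curve in the smooth loci of $\ol Y$ and $Y^+$. Let $Z$ and $X^+$ be the blow-ups of $\ol Y$ and $Y^+$ along $L$. The morphism $X\to Z$ contracts a single irreducible curve. The diagram $X\to Z\leftarrow X^+$ is a flip for $N\geq3$ and a flop for $N=2$. The assertions on the singularities follow from Lemma \ref{sing} and the preceding paragraph, and (a) is Lemma \ref{liftX}.
\smallskip

\noindent For (b), Krull's intersection theorem allows us to assume that $A$ is Artinian. A lifting of $X^+$ restricts to a lifting of the blow-up of $V$ along $L$. By Lemma \ref{down} we get liftings $V_A$ and $L_{i,A}\subset V_A$. We consider two divisors of $V$.
\smallskip

\noindent $\bullet$ The first is $\Sigma=(\rho=\infty)$. Near $\Sigma$, the divisor of the function $r^{-1}=g\rho^{-1}$ is the sum of $\Sigma$ and of the inverse image of $\Gamma$. Hence
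\[
\cO_\Sigma(\Sigma)\simeq\cO_T(-\Gamma).
\]
We have $H^1(T,\cO_T(-\Gamma))=0$, since $T$ is rational and $\Gamma$ is integral. So $\Sigma$ lifts to a divisor $\Sigma_A\subset V_A$, by Lemma \ref{div}(1). The bundle $\cO(\Sigma)$ has degree $-L_i\cdot\Gamma<0$ on $L_i$. Lemma \ref{div}(2) then gives $L_{i,A}\subset\Sigma_A$.
\smallskip

\noindent $\bullet$ The second is the strict transform $F$ of $P|_B$. The blow-up in Construction \ref{V} separates it from the section $(\rho=0)$, so it is entirely contained in $V$. It is a $\PP^1$-bundle over $B$, and $\cO_F(F)$ has degree $-1$ on its rulings. Therefore $H^1(F,\cO_F(F))=0$, and $F$ lifts to a divisor $F_A\subset V_A$. Since $F\cap\Sigma=B$ as schemes, $F_A\cap\Sigma_A$ is a relative Cartier divisor on $\Sigma_A$ which lifts $B$.
\smallskip

\noindent Thus $T\simeq\Sigma$ lifts over $A$ together with $B$ and all the $L_i$. By Proposition \ref{surf}(iii), we have $pA=0$.
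\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
In dimension three, reduce the lifting of $X$ modulo $p^m$ and apply (b) with $A=W_m$. In dimension $n>3$, take the flip $X\times\PP^{n-3}\dashrightarrow X^+\times\PP^{n-3}$. By Lemma \ref{down}(1), a lifting of its target would give a lifting of $X^+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further results: liftings of log resolutions}

\noindent We now use the notation of Theorem \ref{pos}, and we put $n:=\dim X$. Let $(\wt X,\wt D)$ be the given lifting over $W_2$, and let $\wt K$ be the local ring of $\wt X$ at its generic point. By hypothesis, $X'\dashrightarrow X$ is an open immersion on an open set $U\subset X'$ whose complement has codimension at least two. So $\wt X$ induces a lifting $\wt U$ of $U$, which we have to extend to $X'$.

\subsection{Poles of logarithmic vector fields}
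Let $y\in X'\setminus U$ be a point of codimension two, and let $R:=\cO_{X',y}$. By resolution of excellent surfaces \cite{Lip78}, there is a proper birational morphism $\beta:Q\to\Spec R$ with the following properties.
\begin{itemize}
\item The scheme $Q$ is regular.
\item The rational map to $X$ is a morphism $\alpha:Q\to X$.
\item The union $\Theta$ of $\alpha^{-1}(D)$ and of the exceptional curves $E_i$ is an snc divisor.
\end{itemize}
Since $k$ is perfect, $(Q,\Theta)$ is locally a localization of an $n$-dimensional snc pair over $k$. Set
\[
\Xi:=\sum_i\big\lceil a(E_i,X')\big\rceil E_i.
\]
We have
\begin{equation}\label{vanish}
H^1(Q,\cO_Q)=0,\qquad H^1(Q,\cO_Q(\Xi))=0.
\end{equation}
The first equality is the rationality of two-dimensional klt singularities \cite[Proposition 2.28]{Kol13}. The second follows from the vanishing theorem for birational morphisms of excellent surfaces \cite[Theorem 10.4]{Kol13}. It gives $R^1\beta_*\mathcal F=0$ for any line bundle $\mathcal F$ which is numerically $\beta$-equivalent to $K_Q+\sum d_iE_i$ with $0\leq d_i<1$.

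\begin{lemma}\label{poles}
Let $g\in R$, and let $\theta$ be a local section of $\alpha^*T_X(-\log D)$, viewed as a derivation of the function field. Then $\theta(g)$ is a local section of $\cO_Q(\Xi)$.
\end{lemma}

\begin{proof}
At the generic point of a non-exceptional curve, $\alpha$ induces an isomorphism of local rings, so $\theta(g)$ is regular there. Let $E$ be an exceptional curve. By linearity we may assume that $\theta$ is a section of $T_X(-\log D)$ near the generic point of the center of $E$. Let $\omega$ be a generator of $\omega_X(D)$ at that point. Then
\begin{equation}\label{contract}
\theta(g)\,\omega=dg\wedge(\theta\,\lrcorner\,\omega),\qquad \ord_E(\alpha^*\omega)=a(E,X,D).
\end{equation}

Suppose first that the center of $E$ is not contained in $D$. Then $\theta\,\lrcorner\,\omega$ is a regular $(n-1)$-form, and so is its pull-back. By \eqref{contract} and \eqref{discr},
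\[
-\ord_E\theta(g)\leq a(E,X,D)=a(E,X,\Delta)\leq a(E,X').
\]

Suppose next that the center is contained in $D$. Then $\theta\,\lrcorner\,\omega$ has logarithmic poles, and its pull-back has at most a simple pole along $E$. All the coefficients of $D-\Delta$ are positive, so the integer $a(E,X,D)$ is strictly smaller than $a(E,X,\Delta)$. Therefore
\[
-\ord_E\theta(g)\leq a(E,X,D)+1\leq\big\lceil a(E,X')\big\rceil.\qedhere
\]
\end{proof}

\subsection{Lifting functions in codimension two}

\begin{lemma}\label{codim2}
Every $g\in R$ lifts to an element of $\wt K$ which is regular on $\wt U$ at all the points of $\Spec R\setminus\{y\}$.
\end{lemma}

\begin{proof}
The obstruction to lifting $(Q,\Theta)$ over $W_2$ lies in $H^2(Q,T_Q(-\log\Theta))$. This group vanishes because the fibers of $\beta$ have dimension at most one. We fix a lifting $(\wt Q,\wt\Theta)$. By \eqref{vanish}, $g$ lifts to a global function $\wt g$ on $\wt Q$.

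On the members of an affine cover $(Q_\lambda)$ of $Q$, we lift $\alpha$ to morphisms $\alpha_\lambda:\wt Q_\lambda\to\wt X$ as follows. Take \'etale coordinates on $\wt X$ adapted to $\wt D$. The pull-back of a coordinate which defines a component of $D$ is a unit times a monomial in the equations of $\Theta$. We lift it to a unit times the same monomial in the equations of $\wt\Theta$. The pull-backs of the other coordinates are lifted arbitrarily. With these choices,
\[
\alpha_\lambda^*-\alpha_\nu^*=p\,\theta_{\lambda\nu}
\]
for a cocycle $(\theta_{\lambda\nu})$ with values in $\alpha^*T_X(-\log D)$.

Away from the exceptional curves, $\alpha$ induces isomorphisms of local rings. By flatness, so does $\alpha_\lambda$. Hence $g_\lambda:=(\alpha_\lambda^*)^{-1}(\wt g)\in\wt K$ is a lifting of $g$ which is regular at the non-exceptional points of $Q_\lambda$, and
\[
g_\nu-g_\lambda=p\,\theta_{\lambda\nu}(g).
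\]
By Lemma \ref{poles} and \eqref{vanish} we can write $\theta_{\lambda\nu}(g)=h_\nu-h_\lambda$ with $h_\lambda\in H^0(Q_\lambda,\cO_Q(\Xi))$. The element $g_\lambda-ph_\lambda$ is then independent of $\lambda$. It has the required regularity, because $\Xi$ is exceptional.
\end{proof}

\subsection{Extension of the lifting}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $j:U\to X'$ be the inclusion, and put $Z:=X'\setminus U$. As $X'$ is normal, we have an exact sequence
\[
0\longrightarrow\cO_{X'}\xrightarrow{\ p\ }j_*\cO_{\wt U}\longrightarrow\cO_{X'}\xrightarrow{\ \delta\ }R^1j_*\cO_U=\mathcal H^2_Z(\cO_{X'}).
\]
By Lemma \ref{codim2}, the map $\delta$ vanishes at the points of codimension two. Each local section of its image is therefore supported on a closed set $Z'$ of codimension at least three.

Since $\mathcal H^i_Z(\cO_{X'})=0$ for $i<2$, the sections of $\mathcal H^2_Z(\cO_{X'})$ supported on $Z'$ form the sheaf $\mathcal H^2_{Z'}(\cO_{X'})$. This sheaf is zero by the $S_3$ condition. Thus $\delta=0$, and $(X',j_*\cO_{\wt U})$ is a lifting of $X'$ over $W_2$.
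\end{proof}

\begin{proof}[Proof of Corollary \ref{mmp}]
Let $\mu:\wh X\to X$ be the given log resolution, with reduced exceptional divisor $D$, and write $K_{\wh X}+\Delta=\mu^*K_X$. The coefficients of $\Delta$ are $<1$ because $X$ is klt.

Let $X'$ be obtained from $X$ by the operations in the statement. They extract no divisor and they do not decrease discrepancies \cite[Lemma 3.38]{KM98}. Hence $X'$ is klt, and \eqref{discr} holds for $(\wh X,\Delta)$. Klt threefolds in characteristic $p>5$ are Cohen--Macaulay by \cite{ABL22}, which extends the result for $p\gg0$ in \cite{HW19}. Theorem \ref{pos} now applies to $\wh X\dashrightarrow X'$.
\end{proof}

\begin{remark}
For $p>5$ it follows that the threefolds $X$ of Theorem \ref{MT} and Theorem \ref{flop} lift over $W$, although none of their log resolutions lifts over $W_2$ together with its exceptional divisor.
\end{remark}

\begin{thebibliography}{ABL22}

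\bibitem[AZ17]{AZ17} P.~Achinger and M.~Zdanowicz, \emph{Some elementary examples of non-liftable varieties}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[Art66]{Art66} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966).

\bibitem[ABL22]{ABL22} E.~Arvidsson, F.~Bernasconi and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

\bibitem[CP20]{CP20} J.~Cao and M.~P\u aun, \emph{Infinitesimal extension of pluricanonical forms}, arXiv preprint (2020).

\bibitem[CvS09]{CvS09} S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau threefolds}, Manuscripta Math. \textbf{130} (2009).

\bibitem[HW19]{HW19} C.~Hacon and J.~Witaszek, \emph{On the rationality of Kawamata log terminal singularities in positive characteristic}, Algebr. Geom. \textbf{6} (2019); arXiv:1706.03204.

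\bibitem[HW23]{HW23} C.~Hacon and J.~Witaszek, \emph{On the relative minimal model program for fourfolds in positive and mixed characteristic}, Forum Math. Pi \textbf{11} (2023); arXiv:2009.02631.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[Kol21]{Kol21} J.~Koll\'ar, \emph{Deformations of varieties of general type}, arXiv:2101.10986.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[LS14]{LS14} C.~Liedtke and M.~Satriano, \emph{On the birational nature of lifting}, Adv. Math. \textbf{254} (2014).

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969).

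\bibitem[Lip78]{Lip78} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978).

\bibitem[Tha96]{Tha96} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[Vak06]{Vak06} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
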